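\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Exact free entropy for matrix-valued geometric Brownian motion with anisotropic noise and breakdown of the replica solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometric Brownian motion (GBM) driven by the three Pauli matrices is a simple stochastic differential equation with non-commuting noise.
Okuyama and Ohzeki proposed a replica formula for its free entropy when two of the three noise strengths are equal.
Here, we derive the free entropy rigorously for arbitrary positive noise strengths, field, and time.
We map the eigenvalue distribution into partition functions of a Lipkin-Meshkov-Glick model whose spin operators are replaced by Lorentz boosts, and obtain an absolutely convergent formula.
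At long times, the free entropy is linear up to an exponentially small term.
Its slope is an elementary function when the two transverse noise strengths are equal, and a ratio of elliptic integrals at zero field.
These results show that the replica formula is not exact.
It is correct to all orders in the short-time expansion, but its long-time slope is too small for all positive noise strengths.
\end{abstract}
\maketitle

\section{Introduction}
Linear stochastic differential equations with multiplicative noise appear in finance, localization theory, and continuous quantum measurement.
The scalar example, geometric Brownian motion (GBM), is solved by taking the logarithm.
This method fails for matrices that do not commute, and even averaged quantities become hard to calculate.

Okuyama and Ohzeki~\cite{OO} studied the $2\times2$ GBM with noise strengths $q_x,q_y,q_z$ and field $h$.
They considered the free entropy, the averaged logarithm of the trace of the time evolution operator.
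For $q_x=q_y$, they expressed the integer moments of the trace through the Lipkin-Meshkov-Glick (LMG) model~\cite{LMG} and continued the replica number to zero.
The resulting formula agreed with their simulations up to time $0.25$.
They did not justify the continuation, and they left the case $q_x\neq q_y$ open.

In this study, we solve the problem without the replica limit and obtain three results.
First, Eq.~(\ref{main}) gives the free entropy for all $q_x,q_y,q_z>0$, all real $h$, and all times in terms of explicit band matrices.
Second, the free entropy is proportional to time up to an exponentially small error, and Eqs.~(\ref{gamma1}) and (\ref{gamma2}) give the slope in closed form for $q_x=q_y$ and for $h=0$.
Third, the formula of Ref.~\cite{OO} differs from the true free entropy by a term that grows linearly in time.
For isotropic noise at zero field, it gives only half of the true slope.
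We also prove that its error is exponentially small at short times, which is consistent with the reported simulations.

Several earlier works are closely related.
The slope is a Lyapunov exponent, and its expression as a stationary average goes back to Khasminskii~\cite{Kh}.
Comtet, Luck, Texier, and Tourigny~\cite{CLTT} calculated this exponent for real $2\times2$ matrices close to the identity, where elliptic integrals also occur (see also Ref.~\cite{Tou}).
The Lyapunov exponents of isotropic complex models are known~\cite{IS}.
Principal series representations were applied to real matrix products in Ref.~\cite{CTT}, and traces of transfer operators in Ref.~\cite{Pol}.
Our main tool is the Gelfand-Naimark character formula~\cite{GN,Knapp}, used as in the theory of orbital integrals of heat kernels~\cite{Bismut}.
It is also known that the replica method can miss non-perturbative terms~\cite{Zirn} and that complex partition functions require a second set of replicas~\cite{Taka}.
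To our knowledge, none of these works treats the free entropy or the slopes of the present anisotropic complex model.

Section~II introduces the model, and Sec.~III maps it into a non-compact LMG model.
The exact solution is derived in Sec.~IV and its long-time form in Sec.~V.
Section~VI compares it with the replica solution, and Sec.~VII concludes.
Three technical derivations are given in the appendices.

\section{Matrix-valued GBM with anisotropic noise}
The model is the Stratonovich equation
\begin{equation}
d\hat U(t)=h\hat\sigma^z\hat U(t)\,dt+\sum_{a=x,y,z}\sqrt{q_a}\,\hat\sigma^a\hat U(t)\circ dW_a(t),\qquad \hat U(0)=1,
\label{sde}
\end{equation}
where $\hat\sigma^a$ are the Pauli matrices and $W_a$ are independent standard Brownian motions.
Throughout, $h$ is real and
\begin{equation}
q_*\equiv\min(q_x,q_y,q_z)>0 .
\end{equation}
The symbols $C$ and $c$ denote positive constants that may depend on $q_a$ and $h$.

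The solution belongs to $SL(2,\mathbb C)$, and its norm has finite moments of all orders.
We note that its trace is a complex number.
The substitution $W_y\to-W_y$ shows that the law of $\hat U$ is invariant under complex conjugation.
The imaginary part of the principal logarithm therefore averages to zero, and the free entropy at time $\beta$ is
\begin{equation}
F(\beta)=\E\bigl[\log|\Tr\hat U(\beta)|\bigr].
\end{equation}

We write the eigenvalues of $\hat U(\beta)$ as $e^{\pm\zeta}$, where $\zeta=r+i\theta$ and $\theta$ is defined modulo $2\pi$.
The sign of $\zeta$ is chosen at random with equal probabilities.
Then $\Tr\hat U(\beta)=2\cosh\zeta$, and the law of $\zeta$ is even in both $r$ and $\theta$.
Our strategy is to determine this law first and then integrate $\log|2\cosh\zeta|$ against it.

\section{Mapping into non-compact Lipkin-Meshkov-Glick model}
For an integer $m$ and a complex number $s$, we consider functions of a nonzero row vector $v\in\mathbb C^2$ that satisfy
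\begin{equation}
\psi(e^{r+i\theta}v)=e^{(s-2)r+im\theta}\psi(v).
\end{equation}
They are determined by their values on the unit sphere $S^3$, and we use the norm of $L^2(S^3)$.
The action $[\pi_{m,s}(g)\psi](v)=\psi(vg)$ is the principal series representation of $SL(2,\mathbb C)$.
It is unitary for imaginary $s$~\cite{Knapp}.
The boost and rotation generators are defined by
\begin{equation}
\pi_{m,s}(e^{\delta\hat\sigma^a/2})=e^{\delta\hat K^a},\qquad
\pi_{m,s}(e^{i\delta\hat\sigma^a/2})=e^{i\delta\hat J^a}.
\end{equation}
An orthonormal basis is $|j,M\rangle$ with $j=|m|/2,|m|/2+1,\ldots$ and $M=-j,\ldots,j$.

Let $n_a=v\hat\sigma^av^\dagger/|v|^2$ be the Bloch vector.
On $S^3$, we have $\hat{\bm J}^2=-\Delta/4$, $\Delta n_a=-8n_a$, and $\nabla n_a=2(v\hat\sigma^a-n_av)$.
Separating $v\hat\sigma^a$ into radial and tangential parts gives
\begin{equation}
\hat K^a=\frac{s-2}{2}n_a+\frac14\nabla n_a\cdot\nabla=\frac s2 n_a-\frac12[\hat{\bm J}^2,n_a],
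\end{equation}
and hence
\begin{equation}
\langle j',M'|\hat K^a|j,M\rangle=\frac{s+j(j+1)-j'(j'+1)}{2}\,\langle j',M'|n_a|j,M\rangle .
\label{band}
\end{equation}
The last factor is the usual direction-cosine matrix element of a symmetric top.
It vanishes unless $|j-j'|\le1$ and $|M-M'|\le1$.

We also need the Casimir operator.
With $\mathcal Z_a=(v\hat\sigma^a)\cdot\partial_v$, we have $2\hat K^a=\mathcal Z_a+\bar{\mathcal Z}_a$ and $2\hat J^a=\mathcal Z_a-\bar{\mathcal Z}_a$.
The completeness relation of the Pauli matrices gives $\sum_a\mathcal Z_a^2=\mathcal E(\mathcal E+2)$, where $\mathcal E=v\cdot\partial_v$.
Since $\mathcal E$ and $\bar{\mathcal E}$ act as $(s-2\pm m)/2$,
\begin{equation}
\hat{\bm K}^2+\hat{\bm J}^2=\frac{s^2+m^2}{4}-1 .
\label{casimir}
\end{equation}

Now, Ito's formula applied to $\psi(v\hat U(t))$ yields, for imaginary $s$,
\begin{equation}
\E\bigl[\pi_{m,s}(\hat U(\beta))\bigr]=e^{-\beta\hat H_{m,s}},\qquad
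\hat H_{m,s}=-2\sum_aq_a(\hat K^a)^2-2h\hat K^z .
\label{ham}
\end{equation}
This is the LMG Hamiltonian with boosts in place of spins, and Eq.~(\ref{band}) specifies it as a band matrix.
For $m=N$ and $s=N+2$, its restriction to polynomials of degree $N$ is the ordinary LMG model of spin $N/2$.
We define the partition function
\begin{equation}
Z_m(s)=\Tr e^{-\beta\hat H_{m,s}} .
\end{equation}
Because $q_*>0$, $\hat H_{m,s}$ is an elliptic operator on a line bundle over $S^2$.
Its principal part is independent of $s$, and its other coefficients are polynomials in $s$.
Thus, by elliptic regularity and analytic perturbation theory~\cite{Kato}, $e^{-\beta\hat H_{m,s}}$ is of trace class and is entire in $s$ in the trace norm.

For real $\nu$, the partition function satisfies
\begin{equation}
|Z_m(i\nu)|\le e^{-\tau_*(\nu^2+3)/2}\,c_m(\tau_*),\qquad
c_m(\tau)=\sum_{k=|m|+1,|m|+3,\ldots}k\,e^{-\tau(k^2-m^2)/2},
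\label{bound}
\end{equation}
where $\tau_*=q_*\beta$.
To see this, we note that each $\hat K^a$ is skew-adjoint for $s=i\nu$.
The operator $\hat A=-2\sum_aq_a(\hat K^a)^2$ is then self-adjoint, and $e^{\delta\hat K^z}$ is unitary.
The H\"older inequality for Schatten norms~\cite{Simon} gives
\[
\bigl\|(e^{-\beta\hat A/N}e^{2\beta h\hat K^z/N})^N\bigr\|_1\le\Tr e^{-\beta\hat A}.
\]
By the Trotter formula and lower semicontinuity of the trace norm, the same bound holds for $\|e^{-\beta\hat H_{m,i\nu}}\|_1$.
Finally, $\hat A\ge-2q_*\hat{\bm K}^2$, and Eq.~(\ref{casimir}) shows that $-2\hat{\bm K}^2$ has the eigenvalues $(k^2+3-m^2+\nu^2)/2$ with multiplicity $k=2j+1$.
The min-max principle proves Eq.~(\ref{bound}).

Each $k$ occurs for $k$ values of $m$, and $k^2-m^2\ge2k-1$.
Therefore, the function
\begin{equation}
\phi(r,\theta)=\frac{1}{(2\pi)^2}\sum_{m\in\mathbb Z}\int_{-\infty}^\infty d\nu\,e^{-i\nu r-im\theta}Z_m(i\nu)
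\label{phi}
\end{equation}
is continuous and obeys
\begin{equation}
\sup|\phi|\le C\tau_*^{-1/2}e^{-\tau_*}\sum_{k\ge1}k^2e^{-\tau_*k}.
\label{supphi}
\end{equation}
In Appendix~A, we prove that $\phi\ge0$ and that the probability density of $\zeta$ is
\begin{equation}
p(r,\theta)=(\cosh2r-\cos2\theta)\,\phi(r,\theta).
\label{density}
\end{equation}
In particular, $\phi\le Cp$ for $|r|\ge1$, so that $\phi$ has all exponential moments.
Fourier inversion, analytic continuation, and the evenness of $\phi$ then give
\begin{equation}
Z_m(s)=\int dr\,d\theta\,\phi(r,\theta)\cosh(sr)\cos(m\theta)
\label{laplace}
\end{equation}
for every complex $s$.

\section{Exact solution of free entropy}
\subsection{Case with arbitrary $q_x$, $q_y$, $q_z$, and $h$}
For $r\ne0$, we start from the expansion
\[
\log|2\cosh\zeta|=|r|+\sum_{l\ge1}\frac{(-1)^{l-1}}{l}e^{-2l|r|}\cos2l\theta .
\]
Multiplying by the prefactor in Eq.~(\ref{density}), we find
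\begin{equation}
(\cosh2r-\cos2\theta)\log|2\cosh\zeta|=r\sinh2r+\sum_{l\ge0}G_l(r)\cos2l\theta ,
\label{expand}
\end{equation}
where
\begin{align}
G_0&=\Bigl(|r|-\frac12\Bigr)e^{-2|r|},\qquad G_1=\frac12-|r|+\frac34e^{-4|r|},\nonumber\\
G_l&=\frac{(-1)^{l-1}}{2l}\left(\frac{2l-1}{l-1}e^{-2(l-1)|r|}+\frac{2l+1}{l+1}e^{-2(l+1)|r|}\right)\qquad(l\ge2).
\end{align}
Since $\phi$ is bounded and $\int|G_l|\,dr=O(l^{-2})$, we can integrate Eq.~(\ref{expand}) against $\phi$ term by term.
By Eq.~(\ref{laplace}), the first term gives $Z_0'(2)$, where the prime denotes the derivative in $s$.
For the term $-|r|$ in $G_1$, we use $|r|=\pi^{-1}\int d\nu\,(1-\cos\nu r)/\nu^2$.
The exponential terms have rational Fourier transforms,
\begin{align}
w_0(\nu)&=-\frac{4\nu^2}{(\nu^2+4)^2},\qquad w_1(\nu)=\frac{6}{\nu^2+16},\nonumber\\
w_l(\nu)&=\frac{2(-1)^{l-1}}{l}\left(\frac{2l-1}{\nu^2+4(l-1)^2}+\frac{2l+1}{\nu^2+4(l+1)^2}\right)\qquad(l\ge2).
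\end{align}
Collecting these terms, we obtain the exact solution
\begin{equation}
\boxed{\;F(\beta)=Z_0'(2)+\frac{Z_2(0)}{2}+\int_{-\infty}^\infty\frac{d\nu}{\pi}\,\frac{Z_2(i\nu)-Z_2(0)}{\nu^2}
+\sum_{l\ge0}\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,w_l(\nu)Z_{2l}(i\nu).\;}
\label{main}
\end{equation}
It holds for all $q_x,q_y,q_z>0$, real $h$, and $\beta>0$.
The weights $w_l$ contain no parameter of the model.
By Eq.~(\ref{bound}), the summand of the last term decays exponentially in $l$ and as a Gaussian in $\nu$.

\subsection{Case with $q_x=q_y=q_z=q$ and $h=0$}
In this case, the Hamiltonian is diagonal by Eq.~(\ref{casimir}), and $Z_m(s)=e^{\tau(s^2-3)/2}c_m(\tau)$ with $\tau=q\beta$.
Thus, $\phi$ is Gaussian in $r$ with variance $\tau$, and each term of Eq.~(\ref{expand}) can be integrated.
With $e_l=e^{2l^2\tau}\operatorname{erfc}(l\sqrt{2\tau})$, the result is
\begin{align}
e^{3\tau/2}F(\beta)={}&c_0(\tau)\left[2\tau e^{2\tau}+\sqrt{\frac{2\tau}{\pi}}-\Bigl(2\tau+\frac12\Bigr)e_1\right]
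+c_2(\tau)\left[\frac12-\sqrt{\frac{2\tau}{\pi}}+\frac34e_2\right]\nonumber\\
&+\sum_{l\ge2}c_{2l}(\tau)\frac{(-1)^{l-1}}{2l}\left(\frac{2l-1}{l-1}e_{l-1}+\frac{2l+1}{l+1}e_{l+1}\right).
\label{iso}
\end{align}

\section{Free entropy at long times}
For $m=0$ and $s=2$, the functions $\psi$ depend only on the Bloch vector $\bm n\in S^2$.
The boost becomes the gradient vector field $V_a$ of $n_a$ on $S^2$, because $\hat K^an_b=\delta_{ab}-n_an_b$.
Hence, $-\hat H_{0,2}=2\sum_aq_aV_a^2+2hV_z$ generates an elliptic diffusion on the sphere.
We denote the average over its stationary density $\rho$ by $\langle\cdot\rangle_\rho$.
In Appendix~B, we derive from Eq.~(\ref{main}) that, as $\beta\to\infty$,
\begin{equation}
F(\beta)=\gamma\beta+O(\beta e^{-2q_*\beta}),\qquad
\gamma=\Bigl\langle hn_z+\sum_aq_a(1-n_a^2)\Bigr\rangle_\rho .
\label{long}
\end{equation}
Here, $\gamma$ is Khasminskii's expression for the Lyapunov exponent~\cite{Kh}.
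We note that Eq.~(\ref{long}) has no constant term.

Let $Q=\operatorname{diag}(q_x,q_y,q_z)$, let $\nabla$ now be the gradient on $S^2$, and let $P$ be the projection on the tangent plane.
Since $\operatorname{div}V_a=-2n_a$, the stationary equation reads $\operatorname{div}(\rho P\bm Y)=0$ with
\begin{equation}
\bm Y=Q(\nabla\log\rho-2\bm n)-h\bm e_z .
\end{equation}
It is therefore sufficient to find $\rho$ for which $\bm Y$ is parallel to $\bm n$.
We will use the identity
\begin{equation}
Q\left(\nabla\log\frac{1}{\bm n\cdot Q^{-1}\bm n}-2\bm n\right)=-\frac{2\bm n}{\bm n\cdot Q^{-1}\bm n},
\label{parallel}
\end{equation}
which follows from $\nabla(\bm n\cdot Q^{-1}\bm n)=2Q^{-1}\bm n-2(\bm n\cdot Q^{-1}\bm n)\bm n$.

\subsection{Case with $q_x=q_y=q$}
We put $z=n_z$, $R(z)=q_z+(q-q_z)z^2=qq_z\,\bm n\cdot Q^{-1}\bm n$, and $\Xi(z)=\int_0^zdz'/R(z')$.
Then $Q\nabla\Xi=Q(\bm e_z-z\bm n)/R=\bm e_z-qz\bm n/R$.
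Together with Eq.~(\ref{parallel}), this shows that $\rho\propto e^{h\Xi}/R$.

The quantity averaged in Eq.~(\ref{long}) equals $q+hz+R$.
The area element is proportional to $dz$, and $(hz+R)e^{h\Xi}dz/R=d(ze^{h\Xi})$.
Thus, we obtain
\begin{equation}
\boxed{\;\gamma=q+h\coth(h\xi),\qquad \xi=\int_0^1\frac{dz}{q_z+(q-q_z)z^2},\;}
\label{gamma1}
\end{equation}
with $\gamma=q+1/\xi$ at $h=0$.
Explicitly, $\xi=\arctan\sqrt{q/q_z-1}\big/\sqrt{q_z(q-q_z)}$ for $q>q_z$, $\xi=1/q$ for $q=q_z$, and $\xi=\operatorname{artanh}\sqrt{1-q/q_z}\big/\sqrt{q_z(q_z-q)}$ for $q<q_z$.

\subsection{Case with $h=0$}
For arbitrary $q_x$, $q_y$, and $q_z$, Eq.~(\ref{parallel}) gives $\rho\propto1/(\bm n\cdot Q^{-1}\bm n)$.
To evaluate the averages, we write $\bm n=\bm X/|\bm X|$ with a standard Gaussian vector $\bm X\in\mathbb R^3$, for which $\E|\bm X|^{-2}=1$.
Using $1/y=\frac12\int_0^\infty e^{-uy/2}du$ and setting $\Lambda(u)=\prod_a(1+u/q_a)^{-1/2}$, we find the uniform averages
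\begin{equation}
\E\left[\frac{1}{\bm n\cdot Q^{-1}\bm n}\right]=\frac12\int_0^\infty\Lambda(u)\,du,\qquad
\E\left[\frac{n_a^2}{\bm n\cdot Q^{-1}\bm n}\right]=\frac12\int_0^\infty\frac{q_a}{q_a+u}\Lambda(u)\,du .
\end{equation}
Substitution into Eq.~(\ref{long}) yields
\begin{equation}
\boxed{\;\gamma=\frac{\int_0^\infty\sum_a\frac{q_au}{q_a+u}\,\Lambda(u)\,du}{\int_0^\infty\Lambda(u)\,du}
=\frac{2R_G(q_x,q_y,q_z)}{R_F(q_x,q_y,q_z)},\;}
\label{gamma2}
\end{equation}
where $R_F$ and $R_G$ are Carlson's symmetric elliptic integrals~\cite{DLMF}.
For isotropic noise at zero field, Eqs.~(\ref{iso}), (\ref{gamma1}), and (\ref{gamma2}) all give $\gamma=2q$.
For $q_y\to0$, the matrices become real, and Eq.~(\ref{gamma2}) reduces to a ratio of complete elliptic integrals of the type found in Ref.~\cite{CLTT}.

\section{Comparison with replica solution}
In this section, we set $q_x=q_y=q$.
Let $\alpha_t=ht+\sqrt{q_z-q}\,B_t$, where $B$ is a standard Brownian motion and the square root is imaginary for $q>q_z$.
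Let $b$ be an independent Gaussian variable with mean and variance both equal to $\tau$.
With $\alpha=\alpha_\beta$ and $\tau=q\beta$, the two formulas of Ref.~\cite{OO} are
\begin{equation}
F_{\rm rep}(\beta)=\E\left[\Re\frac{(e^{2\alpha-2b}-1)\log(1+e^{2b-2\alpha})+(e^{2\alpha}-e^{-2b})\log(1+e^{2b+2\alpha})}{2(e^{2\alpha}-1)}\right],
\label{rep}
\end{equation}
where we take the principal branch of the logarithm.

We first average over $b$ for $|\Im\alpha|<\pi/2$.
The identity $\E[e^{-2b}g(b)]=\E[g(-b)]$ turns the fraction in Eq.~(\ref{rep}) into
\begin{equation}
f(\tau,2\cosh\alpha)\equiv\mu(\alpha)+\frac{\mu(\alpha)-\mu(-\alpha)}{e^{2\alpha}-1}
=\frac{e^\alpha\mu(\alpha)-e^{-\alpha}\mu(-\alpha)}{2\sinh\alpha},\qquad
\mu(\alpha)=\E_b\bigl[\log2\cosh(\alpha+b)\bigr].
\label{f}
\end{equation}
This expression is even in $\alpha$.
Hence, it defines a holomorphic function of $T=2\cosh\alpha$ for $\Re T>0$, which is continuous up to the imaginary axis for $\tau>0$.
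From $\partial_\tau\mu=\mu'+\mu''/2$, we obtain $\partial_\tau f=(\partial_\alpha^2/2+\coth\alpha\,\partial_\alpha)f$, that is,
\begin{equation}
\partial_\tau f=\mathcal Df\equiv\frac12(T^2-4)\partial_T^2f+\frac32T\partial_Tf,\qquad f(0,T)=\log T .
\label{pde}
\end{equation}
We define $u(\tau,T)=\Re f(\tau,\pm T)$, choosing the sign so that $\Re(\pm T)\ge0$.
The integrand of Eq.~(\ref{rep}) has period $i\pi$ in $\alpha$, and therefore
\begin{equation}
F_{\rm rep}(\beta)=\E\bigl[u(q\beta,2\cosh\alpha_\beta)\bigr].
\label{rep2}
\end{equation}

\subsection{Long times}
For real $y$ and $|\eta|\le\pi/2$, we have $\log2\cosh(y+i\eta)=|y|+i\eta\operatorname{sgn}y+\varrho(y,\eta)$, where $\int|\varrho|\,dy\le C$.
The function $\mu$ is the convolution of this expression with the Gaussian density of $b$.
Differentiating that density gives $|\mu'|\le C(1+1/\tau)$ on the strip $|\Im\alpha|\le\pi/2$.

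For $\Re\alpha\ge0$ in this strip, the ratio $|\alpha|/|e^{2\alpha}-1|$ is bounded.
In addition, $\Re\mu(\alpha)=\E_b|\Re\alpha+b|+O(\tau^{-1/2})$, and $0\le\E_b|\Re\alpha+b|-\Re\alpha-\tau\le2\E e^{-b}\le2$.
Equation~(\ref{f}), evenness, and periodicity thus imply
\begin{equation}
\bigl|u(\tau,2\cosh\alpha)-\tau-|\Re\alpha|\bigr|\le C(1+1/\tau)
\label{ubound}
\end{equation}
for all $\tau>0$ and all complex $\alpha$.
It follows that $F_{\rm rep}=(q+|h|)\beta+O(\sqrt\beta)$.
Comparing with Eqs.~(\ref{long}) and (\ref{gamma1}), we arrive at
\begin{equation}
\boxed{\;F(\beta)-F_{\rm rep}(\beta)=\frac{2|h|}{e^{2|h|\xi}-1}\,\beta+O(\sqrt\beta),\;}
\label{gap}
\end{equation}
where the coefficient is $1/\xi$ at $h=0$.
The coefficient is positive for all $q,q_z>0$ and all $h$.
Thus, the replica formula is not exact anywhere in this range of parameters.

\subsection{Finite times with $q_z\ge q$}
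Next, we show that the replica formula is a strict lower bound at every time.
The argument is an interpolation with a remainder of definite sign, in the spirit of Guerra's bound for spin glasses~\cite{Guerra}.

We decompose the noise as $\sqrt{q_z}\,W_z=\sqrt q\,W_z'+\sqrt{q_z-q}\,B$ with independent $W_z'$ and $B$, and then drop the prime.
The matrix $\hat V(t)=e^{-\alpha_t\hat\sigma^z}\hat U(t)$ satisfies the Ito equation
\[
d\hat V=\frac{3q}{2}\hat V\,dt+\sqrt q\sum_ae^{-\alpha_t\hat\sigma^z}\hat\sigma^ae^{\alpha_t\hat\sigma^z}\hat V\,dW_a .
\]
We condition on the whole path of $B$ and define $T_t=\Tr(e^{\alpha_\beta\hat\sigma^z}\hat V(t))$.
This process interpolates between $T_0=2\cosh\alpha_\beta$ and $T_\beta=\Tr\hat U(\beta)$.
For every $g\in SL(2,\mathbb C)$,
\begin{equation}
\sum_a(\Tr\hat\sigma^ag)^2=(\Tr g)^2-4 .
\label{fierz}
\end{equation}
Applying this to $g=\hat U(t)e^{(\alpha_\beta-\alpha_t)\hat\sigma^z}$, we find
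\begin{equation}
dT=\frac{3q}{2}T\,dt+d\mathcal N,\qquad(d\mathcal N)^2=q(T^2-4)\,dt,
\label{dT}
\end{equation}
where $\mathcal N$ is a square-integrable complex martingale.

Equation~(\ref{dT}) keeps its form under $T\to-\bar T$.
By Tanaka's formula~\cite{RY}, the reflected process $\tilde T=|\Re T|+i\Im T$ therefore satisfies the same equation, with another martingale and an additional term $dL_t$.
Here, $L$ is the local time of $\Re T$ at zero.
It is nondecreasing and grows only when $T$ is on the imaginary axis.

To avoid the singularity at $T=0$, we replace $\log2\cosh(\cdot)$ in Eq.~(\ref{f}) by $\log(2\cosh(\cdot)+\epsilon)$ with $0<\epsilon<1$.
This function is holomorphic and has bounded derivatives on a strip slightly wider than $|\Im\alpha|\le\pi/2$.
The resulting $f_\epsilon$ is thus smooth for $\tau\ge0$ and $\Re T\ge0$, and $\partial_Tf_\epsilon$ is bounded.
It solves Eq.~(\ref{pde}) with initial value $\log(T+\epsilon)$.
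In Ito's formula for $f_\epsilon(q(\beta-t),\tilde T_t)$, the $dt$ terms cancel, and we obtain
\begin{equation}
\E\log|\tilde T_\beta+\epsilon|=\E f_\epsilon(q\beta,T_0)+\E\int_0^\beta\Re\partial_Tf_\epsilon(q(\beta-t),\tilde T_t)\,dL_t .
\label{sumrule}
\end{equation}

We now check the sign of the integrand.
Substituting $\alpha=y+i\pi/2$ into Eq.~(\ref{f}) gives
\begin{equation}
\Im f_\epsilon(\tau,2i\sinh y)=\frac{e^y}{2\cosh y}A_\epsilon(y+\tau)+\frac{e^{-y}}{2\cosh y}A_\epsilon(y-\tau),
\label{imag}
\end{equation}
where $A_\epsilon$ is the convolution of $\arctan(2\sinh y/\epsilon)$ with the centered Gaussian of variance $\tau$.
Both $A_\epsilon$ and the first weight increase with $y$, and the two weights sum to one.
Hence, Eq.~(\ref{imag}) increases with $y$.
By the Cauchy-Riemann equations, $\Re\partial_Tf_\epsilon\ge0$ on the imaginary axis.
For $\tau>0$, its limit as $\epsilon\to0$ is strictly positive, because $A_\epsilon$ and its derivative converge to those of $(\pi/2)\operatorname{erf}(y/\sqrt{2\tau})$.

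The local time does not vanish identically.
Indeed, subtracting the equations for $|\Re T|$ and $\Re T$ and using $T_0>0$, we have
\[
\E\int_0^\beta e^{3q(\beta-t)/2}dL_t=\E\bigl[|\Re T_\beta|-\Re T_\beta\bigr].
\]
The Pauli matrices generate $\mathfrak{sl}(2,\mathbb C)$ as a real Lie algebra, and the drift lies in their span.
By Chow's theorem and the support theorem~\cite{SV}, $\hat U(\beta)$ visits every open subset of $SL(2,\mathbb C)$ with positive probability.
The right-hand side is therefore positive.

Finally, we let $\epsilon\to0$ in Eq.~(\ref{sumrule}).
The left-hand side decreases to $F$.
The first term on the right tends to $F_{\rm rep}$, since $\mu$ and $\mu'$ change by $O(\epsilon)$ on the real axis.
Fatou's lemma for the last term gives
\begin{equation}
F(\beta)>F_{\rm rep}(\beta)\qquad\text{for all }\beta>0\text{ and }q_z\ge q>0 .
\label{strict}
\end{equation}
This derivation also identifies what the replica limit misses.
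The integer moments are fixed by Eq.~(\ref{dT}) alone, so they cannot distinguish $T_t$ from a real solution that stays in $[2,\infty)$.
For that solution, $L=0$ and the replica formula is exact.
The actual trace crosses the imaginary axis.

\subsection{Short times}
Such crossings are rare when $\beta$ is small.
In Appendix~C, we prove for all $q,q_z>0$ and all $h$ that
\begin{equation}
|F(\beta)-F_{\rm rep}(\beta)|\le Ce^{-c/\beta}\qquad(0<\beta\le1).
\label{short}
\end{equation}
Thus, the replica formula reproduces every order of the expansion in $\beta$, and agreement with a short-time simulation does not establish its exactness.

\section{Conclusions}
We have derived the free entropy of the Pauli-matrix GBM for arbitrary positive noise strengths and field, including the case $q_x\ne q_y$ left open in Ref.~\cite{OO}.
The solution, Eq.~(\ref{main}), uses the infinite-dimensional representations of $SL(2,\mathbb C)$, whereas the replica calculation uses only the finite-dimensional holomorphic ones.
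Any other function of the trace can be averaged with the same density, Eq.~(\ref{density}).

The replica formula turns out to be a short-time approximation with an exponentially small error.
It is a strict lower bound for $q_z\ge q$, and Eq.~(\ref{gap}) gives the exact deficit of its slope.

Some questions remain.
Except for isotropic noise at zero field, we have not diagonalized the band matrices, so that Eq.~(\ref{main}) is a spectral formula rather than an elementary one.
We have no closed form for $\gamma$ when both $q_x\ne q_y$ and $h\ne0$.
The degenerate case $q_*=0$ and the validity of Eq.~(\ref{strict}) for $q>q_z$ are also not covered by our proofs.

\appendix
\section{Derivation of eigenvalue density}
We use the Gelfand-Naimark character formula~\cite{GN,Knapp}.
It states that, for a smooth compactly supported function $\omega$ on $SL(2,\mathbb C)$ and real $\nu$, the operator $\int\omega(g)\pi_{m,i\nu}(g)\,dg$ is of trace class and has the trace $\int\omega(g)\Theta_{m,\nu}(g)\,dg$.
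Here, $dg$ is the Haar measure and
\begin{equation}
\Theta_{m,\nu}(g)=\frac{\cos(\nu r+m\theta)}{\cosh2r-\cos2\theta}
\end{equation}
for $g$ with eigenvalues $e^{\pm(r+i\theta)}$.

Let $g_\epsilon$ be independent of $\hat U$ and have a smooth density supported within distance $\epsilon$ of the identity.
We put $\hat P_\epsilon=\E\,\pi_{m,i\nu}(g_\epsilon)$.
For each fixed $g$, the character formula gives
\[
\Tr[\hat P_\epsilon\pi_{m,i\nu}(g)]=\E\,\Theta_{m,\nu}(g_\epsilon g).
\]
By unitarity, the left-hand side is bounded by $\|\hat P_\epsilon\|_1$ uniformly in $g$.
Since $|\Theta_{m,\nu}|\le\Theta_{0,0}$, the case $m=\nu=0$ justifies averaging over $g=\hat U(\beta)$.
Equation~(\ref{ham}) then yields
\begin{equation}
\Tr\bigl[\hat P_\epsilon e^{-\beta\hat H_{m,i\nu}}\bigr]=\E\,\Theta_{m,\nu}(g_\epsilon\hat U(\beta)).
\label{smoothed}
\end{equation}

Let $p_\epsilon$ be the law of $\zeta$ for $g_\epsilon\hat U(\beta)$.
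This matrix has a density, so $p_\epsilon$ gives no weight to the zeros of $\cosh2r-\cos2\theta$.
Equation~(\ref{smoothed}) says that $\phi_\epsilon=p_\epsilon/(\cosh2r-\cos2\theta)$ is a finite positive measure whose Fourier transform is the left-hand side.

As $\epsilon\to0$, $\hat P_\epsilon$ tends strongly to the identity and has norm at most one.
Because $e^{-\beta\hat H_{m,i\nu}}$ is of trace class, the Fourier transform tends to $Z_m(i\nu)$, which is continuous in $\nu$.
By L\'evy's continuity theorem, $\phi_\epsilon$ converges weakly to a positive measure with this transform.
The transform is integrable, so the limit has the density (\ref{phi}).
On the other hand, $p_\epsilon$ converges weakly to the law of $\zeta$ for $\hat U(\beta)$.
Testing $p_\epsilon=(\cosh2r-\cos2\theta)\phi_\epsilon$ against continuous compactly supported functions proves Eq.~(\ref{density}).

\section{Derivation of long-time form}
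We assume $\tau_*=q_*\beta\ge1$ and first estimate $F-Z_0'(2)$.
The sum over $l$ in Eq.~(\ref{expand}) is integrable on $|r|\le1$ and is bounded by $C(1+|r|)$ elsewhere.
Thus,
\[
|F-Z_0'(2)|\le C\sup\phi+C\int dr\,d\theta\,(1+|r|)\phi .
\]
Equations~(\ref{bound}) and (\ref{supphi}) show that $\sup\phi$ and $\int\phi=Z_0(0)$ are $O(e^{-2\tau_*})$.
The region $|r|\le\tau_*$ therefore contributes $O(\tau_*e^{-2\tau_*})$.
The region $|r|>\tau_*$ does the same, because $\phi\le Ce^{-2|r|}p$ there and $\int p=1$.
Hence,
\begin{equation}
F=Z_0'(2)+O(\beta e^{-2q_*\beta}).
\label{B1}
\end{equation}

Next, we locate the spectrum of $\hat H_{0,2}$.
By Eqs.~(\ref{density}) and (\ref{laplace}), the normalization of $p$ reads $Z_0(2)-1=Z_2(0)$.
The right-hand side is $O(e^{-4q_*\beta})$ by Eq.~(\ref{bound}).
Lidskii's theorem~\cite{Simon} expresses the trace as an absolutely convergent sum over eigenvalues.
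After removing one zero eigenvalue, which belongs to the constant function, we obtain
\[
{\sum_E}'e^{-\beta E}=O(e^{-4q_*\beta}).
\]
Suppose that the smallest real part $E_1$ in this sum were less than $4q_*$.
Then $e^{\beta E_1}\sum'e^{-\beta E}$ would tend to zero while differing by $o(1)$ from a nonzero trigonometric polynomial in $\beta$, which is impossible.
Thus, zero is an algebraically simple eigenvalue, and all others have real part at least $4q_*$.

We now apply analytic perturbation theory~\cite{Kato} for $s$ in a small closed disk around $2$.
The operator $\hat H_{0,s}$ has a simple analytic eigenvalue $E(s)$ with $E(2)=0$, and the remaining eigenvalues of $e^{-\hat H_{0,s}}$ have modulus at most $e^{-3q_*}$.
For $\beta\ge1$, Lidskii's theorem and Weyl's inequality give
\[
|Z_0(s)-e^{-\beta E(s)}|\le e^{-3q_*(\beta-1)}\|e^{-\hat H_{0,s}}\|_1 .
\]
By Cauchy's estimate, $Z_0'(2)=-\beta E'(2)+O(e^{-3q_*\beta})$.

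Finally, $\hat K^a$ acts as $V_a+(s-2)n_a/2$ for $m=0$.
Its action on the constant function gives
\[
-\hat H_{0,s}1=(s-2)\Bigl[hn_z+\sum_aq_a(1-n_a^2)\Bigr]+\frac{(s-2)^2}{2}\sum_aq_an_a^2 .
\]
The left and right null vectors at $s=2$ are $\rho$ and $1$, so first-order perturbation theory yields $-E'(2)=\gamma$.
Together with Eq.~(\ref{B1}), this proves Eq.~(\ref{long}).

\section{Derivation of short-time estimate}
Let $\chi(T)$ be a smooth cutoff equal to one for $|T-2|\le1/2$ and zero for $|T-2|\ge1$.
Then $\chi u$ is smooth for $\tau\ge0$.
We take $B$ independent of $\hat U$ and define
\begin{equation}
\Phi(t)=\E\bigl[\chi(T)\,u(q(\beta-t),T)\bigr],\qquad T=\Tr\bigl(e^{\alpha_{\beta-t}\hat\sigma^z}\hat U(t)\bigr).
\end{equation}
Its derivative is the expectation of $(\mathcal G_U-\mathcal G_\alpha-q\partial_\tau)(\chi u)$, where $\mathcal G_U$ and $\mathcal G_\alpha$ are the generators of the two processes.

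On holomorphic functions of $T$, we have $\mathcal G_\alpha=\frac12(q_z-q)\partial_\alpha^2+h\partial_\alpha$ for either sign of $q_z-q$.
Left multiplication of $\hat U$ by $e^{\delta\hat\sigma^z}$ shifts $\alpha$ by $\delta$, and Eq.~(\ref{fierz}) gives $\mathcal G_U=q\mathcal D+\mathcal G_\alpha$ on these functions.
By Eq.~(\ref{pde}), the integrand of $\Phi'(t)$ therefore vanishes for $|T-2|<1/2$.
Elsewhere, it is bounded by $C\|e^{\alpha\hat\sigma^z}\|^2\|\hat U\|^2$.

We apply the exponential martingale inequality~\cite{RY} to $\alpha$ and to $\hat U$, stopped on leaving a small neighborhood of the identity.
It gives
\[
\operatorname{Prob}(|T-2|\ge1/2)\le Ce^{-c/\beta}\qquad(0\le t\le\beta\le1).
\]
The Cauchy-Schwarz inequality then shows that $|\Phi(\beta)-\Phi(0)|\le Ce^{-c/\beta}$, with a smaller $c$.

Without the cutoff, $\Phi(\beta)$ and $\Phi(0)$ would equal $F$ and $F_{\rm rep}$, respectively.
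Equations~(\ref{supphi}) and (\ref{density}) give $\E[\log^2|\Tr\hat U(\beta)|]\le C(1+\sup\phi)\le C\beta^{-7/2}$.
Equation~(\ref{ubound}) gives $\E[u(q\beta,2\cosh\alpha_\beta)^2]\le C\beta^{-2}$.
Using the Cauchy-Schwarz inequality once more, we remove the cutoff with an error of at most $Ce^{-c/\beta}$.
This proves Eq.~(\ref{short}).

\end{document}
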